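\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\inpr}[2]{\langle #1,#2\rangle}
\newcommand{\Ip}{\operatorname{Ind}_{\mathrm p}}
\newcommand{\Ic}{\operatorname{Ind}_{\mathrm{cp}}}
\newcommand{\Iw}{\operatorname{Ind}_{\mathrm w}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dE}{\dot{E}}

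\begin{document}

\title[Existence of conditional expectations]{Existence of conditional expectations for inclusions of simple $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A\supset B$ be an inclusion of $C^*$-algebras, one of which is simple. We prove that if any linear map $\Phi$ from $A$ to $B$ satisfies the Pimsner-Popa inequality $\Phi(x)\geq x$, then there is a conditional expectation from $A$ onto $B$ of finite Watatani index. Outside the elementary case its index can be taken to be at most $\|\Phi\|$, which is optimal. We also prove that a unital inclusion of this kind has a conditional expectation with a quasi-basis if and only if $A$ is finitely generated as a $B$-module. As an application, we determine the Araiza-Griffin-Sinclair index of a subfactor.
\end{abstract}
\maketitle

\section{Introduction}
M. Pimsner and S. Popa \cite{PP} found two descriptions of the index of V. F. R. Jones \cite{J}. One uses the best constant in the inequality $\lambda E(x)\geq x$ for a conditional expectation $E$, and the other uses a basis of the larger algebra as a module over the smaller one. For $C^*$-algebras, the second description led to Y. Watatani's theory of quasi-bases \cite{W}, and the first was analyzed by M. Frank and E. Kirchberg \cite{FK}. The two finiteness conditions differ in general. M. Izumi proved that they agree as soon as one of the two algebras is simple \cite[Theorem 3.2, Corollary 3.4]{I}. T. Kajiwara, C. Pinzari, and Y. Watatani \cite{KPW} carried this over to Hilbert bimodules.

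All these results start from a given conditional expectation, or from a given pair of inner products, and so does recent work on finite index inclusions such as \cite{I2}, \cite{HM}. Expectations are constructed in \cite[Proposition 6.1]{I}, but only onto intermediate subalgebras of an inclusion already known to have finite index. The purpose of this paper is to remove the conditional expectation from the hypotheses of Izumi's theorem. For an inclusion $A\supset B$ we consider the following conditions.
\begin{itemize}
\item[(P)] There is a linear map $\Phi:A\to B$ with $\Phi(x)\geq x$ for all $x\in A_+$.
\item[(F)] $A$ and $B$ have a common unit, and $A$ is algebraically finitely generated as a right $B$-module.
\end{itemize}
In (P), the map $\Phi$ is not assumed to be a module map, a multiple of a projection, or even $2$-positive. In (F), the module is not assumed to be projective or to carry an inner product.

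Suppose that $A$ or $B$ is simple, or more generally a finite direct sum of simple $C^*$-algebras. We show that \emph{each of {\rm(P)} and {\rm(F)} implies the existence of a conditional expectation $E$ from $A$ onto $B$ of finite Watatani index} (Theorems \ref{thm:P} and \ref{thm:F}). In case (P) we obtain the optimal estimate $\Ic E\leq\|\Phi\|$, provided that $B$ has no elementary summand. Izumi's theorem deals with the case where $\Phi$ is a multiple of a conditional expectation, and we use it in the last step, after $E$ has been constructed.

Maps as in (P) appear in the work of R. Araiza, C. Griffin, and T. Sinclair \cite{AGS}, who use them to define indices for inclusions of operator systems. They left open whether their CP-index equals the Jones index for $\mathrm{II}_1$ factors. We show that it equals the minimal index, for all unital inclusions of infinite dimensional simple $C^*$-algebras (Corollary \ref{cor:min}). So the answer is affirmative for a finite index subfactor exactly when it is extremal.

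The expectation is constructed in Section 3. We fix an irreducible representation of $B$ and use (P) or (F) to define a smooth seminorm on $A$. A supporting functional at $1$ gives a bimodule map from $A$ to $\B(H)$. Smoothness shows that this map is almost $B$-valued on a small hereditary subalgebra, and a factorization argument spreads the estimate over $A$. Sections 4 and 5 treat (P) and (F) respectively. In Section 6 we show that the class of algebras $B$ in Theorem \ref{thm:F} cannot be enlarged, and that (P) cannot be relaxed to allow $\Phi$ to take values in $B^{**}$.

\section{Preliminaries}
Throughout, $A\supset B$ is an inclusion of non-zero $C^*$-algebras, and we regard $B^{**}$ as a subalgebra of $A^{**}$. Ideals are closed and two-sided. For subalgebras $C_1,C_2$ of $B$, products such as $C_1AC_2$ stand for closed linear spans. We write $(\pi_\psi,H_\psi,\Omega_\psi)$ for the GNS triple of a state $\psi$. A $C^*$-algebra is \emph{elementary} if it is isomorphic to the compact operators on a Hilbert space, possibly of finite dimension. We call it \emph{semisimple} if it is a finite direct sum of simple $C^*$-algebras. Our general reference is \cite{Pe}.

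We use three standard facts.
\begin{itemize}
\item[(S1)] If $B$ embeds into a finite direct sum of semisimple algebras and every coordinate map is onto, then $B$ is semisimple. This is the Chinese remainder theorem.
\item[(S2)] If $z_1,\dots,z_k\in M(A)$ are projections with sum $1$ and each $z_jAz_j$ is semisimple, then $A$ is semisimple. Indeed, the ideals generated by these corners are semisimple by Morita equivalence, and they span $A$.
\item[(S3)] The ideal generated by a hereditary subalgebra $C$ of $B$ has an approximate unit consisting of contractions of the form $\sum_{j=1}^m d_j^*d_j$ with $d_j\in CB$.
\end{itemize}

\subsection{Indices}
For a conditional expectation $E$ from $A$ onto $B$, let $\Ip E$ (respectively $\Ic E$) be the infimum of those $\lambda$ for which $\lambda E-\Id$ is positive (respectively completely positive). In the unital case, a quasi-basis is a finite family $\{v_k\}\subset A$ with $x=\sum_kv_kE(v_k^*x)$ for all $x\in A$. Its existence implies $\Ip E<\infty$, and the Watatani index is then $\Iw E=\sum_kv_kv_k^*$ \cite{W}. For non-unital algebras we use the definition of $\Iw E$ in \cite[Section 2.3]{I}. The following results are known.

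\begin{theorem}\label{thm:known}
Let $E$ be a conditional expectation from $A$ onto $B$ with $\Ip E<\infty$.
\begin{itemize}
\item[(1)] $\Ic E<\infty$ \cite[Theorem 1]{FK}. If $B$ has no non-zero finite dimensional representation, then $\Ic E=\Ip E$ \cite[Lemma 2.2]{I}.
\item[(2)] The index of $E^{**}$ is an element of $Z(A^{**})$ and is the limit of an increasing net in $A_+$. It belongs to $M(A)$ if and only if $\Iw E$ is finite. For unital $A$, this holds if and only if $E$ has a quasi-basis \cite[Proposition 2.5, Theorem 2.8]{I}.
\item[(3)] If $A$ or $B$ is simple, then both are semisimple and $\Iw E$ is finite \cite[Theorems 3.2, 3.3, Corollary 3.4]{I}. If both are simple, unital, and infinite dimensional, then $\Ip E=\Ic E=\Iw E$ \cite[Corollary 3.7]{I}.
\end{itemize}
\end{theorem}

\begin{lemma}[{\cite[Lemma 3.1]{I}}]\label{lem:scalar}
If $A$ is simple and a bounded increasing net in $A_+$ converges strongly to an element of $Z(A^{**})$, then the limit is a scalar. If $A$ is also unital, the net converges in norm.
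\end{lemma}

We need two simple consequences.

\begin{lemma}\label{lem:ss}
If $B$ is semisimple and $\Ip E<\infty$, then $A$ is semisimple and $\Iw E$ is finite.
\end{lemma}

\begin{proof}
Let $z_j\in M(B)\subset M(A)$ be the units of the simple summands of $B$. Each $z_jAz_j$ is semisimple by Theorem \ref{thm:known}, (3), so $A$ is semisimple by (S2). By Lemma \ref{lem:scalar}, the element in Theorem \ref{thm:known}, (2) is a scalar on each simple summand of $A$. Hence it belongs to $M(A)$.
\end{proof}

\begin{lemma}\label{lem:morita}
Let $E$ be a conditional expectation from $A=BAB$ onto $B$, and let $C$ be a full hereditary subalgebra of $B$. Assume that $\|x\|\leq\kappa\|E(x)\|$ for all $x\in(CAC)_+$. Then $\Ic E<\infty$. If $C$ has no non-zero finite dimensional representation, then $\Ic E\leq\kappa$.
\end{lemma}

\begin{proof}
$E$ restricts to a conditional expectation $E_C$ from $CAC$ onto $C$. As in \cite{FK}, we apply the assumption to $(\eta+E(x))^{-1/2}x(\eta+E(x))^{-1/2}$ and let $\eta\to0$, which gives $\Ip E_C\leq\kappa$. By Theorem \ref{thm:known}, (1), it remains to prove $\Ic E\leq\Ic E_C$. Let $g=\sum_jd_j^*d_j$ be as in (S3). The map
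$$x\mapsto g\big((\Ic E_C)E(x)-x\big)g=\sum_{j,l}d_j^*\big((\Ic E_C)E_C-\Id\big)(d_jxd_l^*)\,d_l$$
is completely positive. Now let $g$ run through the approximate unit.
\end{proof}

\subsection{Domination}
We call a map $\Phi$ as in (P) a \emph{dominating map}. It is positive, and hence bounded. The inequality $x^*x\leq\Phi(x^*x)$ shows that an approximate unit of $B$ is one for $A$. Thus $A=BAB$ and $M(B)\subset M(A)$.

Under (F), we fix a row $u=(u_1,\dots,u_n)$ over $A$ with $\|u\|\leq1$ such that every $x\in A$ equals $u\beta$ for some column $\beta\in B^n$. By the open mapping theorem, there is $c>0$ such that $\beta$ can always be chosen with $\|\beta\|\leq c\|x\|$.

\begin{definition}
The inclusion $A\supset B$ has property $(\mathrm D_\lambda)$ if, for all $a_1,\dots,a_m\in A_+$ with $\|\sum_ja_j\|\leq1$, there are $b_1,\dots,b_m\in B$ with $a_j\leq b_j$ and $\|\sum_jb_j\|\leq\lambda$.
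\end{definition}

\begin{lemma}\label{lem:D}
Each of {\rm(P)} and {\rm(F)} implies $(\mathrm D_\lambda)$ for some $\lambda$.
\end{lemma}

\begin{proof}
Under (P), take $b_j=\Phi(a_j)$ and $\lambda=\|\Phi\|$. Under (F) we use the little Grothendieck inequality, as is done for the similarity problem in \cite{H83}. It states that for a bounded linear map $T$ from $A$ to a Hilbert space, there are states $f_1,f_2$ with $\|Tx\|^2\leq\|T\|^2(f_1(x^*x)+f_2(xx^*))$ \cite[Appendix]{H85}.

Put $\lambda=2c^2+1$ and $\cS=\{\sum_jb_j;\ b_j\in B,\ b_j\geq a_j\}$. Let $\varphi$ be a state of $B$. The seminorm
$$|x|=\inf\{\varphi(\beta^*\beta)^{1/2};\ u\beta=x\}$$
is a quotient of a Hilbertian seminorm, and $|x|\leq c\|x\|$. So $|x|=\|Tx\|$ for a map $T$ as above with $\|T\|\leq c$, and we get $\sum_j|a_j^{1/2}|^2\leq2c^2$. Choose $\beta_j$ with $u\beta_j=a_j^{1/2}$ and $\sum_j\varphi(\beta_j^*\beta_j)<\lambda$. Since $a_j\leq\beta_j^*\beta_j$, we have $\inf\varphi(\cS)<\lambda$.

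Thus no state separates the convex set $\cS$ from the open convex set of self-adjoint elements of $B$ with spectrum in $(-\infty,\lambda)$. A separating functional would be positive, so the two sets meet by the Hahn-Banach theorem.
\end{proof}

In the presence of an expectation, part (2) of the next lemma is in \cite[Section 1]{FK} and \cite[Lemma 5.2]{I}.

\begin{lemma}\label{lem:length}
Assume $(\mathrm D_\lambda)$.
\begin{itemize}
\item[(1)] If states $\omega_1,\dots,\omega_m$ of $A$ agree on $B$ and have mutually orthogonal supports in $A^{**}$, then $m\leq\lambda$.
\item[(2)] If $p\in B^{**}$ is the support of a pure state $\varphi$ of $B$, then $pA^{**}p$ is finite dimensional. For every state $\psi$ of $A$ extending $\varphi$, the representation $\pi_\psi$ is a finite direct sum of irreducible ones, and $\pi_\psi(A)\Omega_\psi=H_\psi$.
\item[(3)] If $A$ is simple, a family of mutually orthogonal non-zero projections in $M(A)\cap B'$ has at most $\lambda$ members. If $B$ is simple and contains the unit of $A$, the same holds for projections in $Z(A)$.
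\end{itemize}
\end{lemma}

\begin{proof}
(1). Apply the Kaplansky density theorem to the row formed by the supports. For $\varepsilon>0$ it gives $a_j\in A_+$ with $\|\sum_ja_j\|\leq1$ and $\omega_j(a_j)\geq1-\varepsilon$. Then $m(1-\varepsilon)\leq\sum_j\omega_j(b_j)=\omega_1(\sum_jb_j)\leq\lambda$.

(2). A state of $A$ extends $\varphi$ if and only if its support lies under $p$. By (1), $pA^{**}p$ contains at most $\lambda$ mutually orthogonal non-zero projections, so it is finite dimensional. Hence $\psi$ is a finite convex combination of pure states with orthogonal supports. The last assertion follows from Kadison's transitivity theorem.

(3). Let $p_1,\dots,p_m$ be such projections. In the first case, represent $A$ irreducibly and choose a unit vector $\xi_j$ in the range of each $p_j$. The vectors $m^{-1/2}\sum_je^{2\pi\sqrt{-1}jl/m}\xi_j$, $1\leq l\leq m$, are orthonormal and define the same state on $B$. So (1) applies. In the second case $B$ embeds into each $Ap_j$, and we apply (1) to extensions of one state of $B$ to these summands.
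\end{proof}

\section{Construction of expectations}
In this section $A$ and $B$ have a common unit and satisfy (P) or (F). We fix an irreducible representation $\pi$ of $B$ on $H$ and an ideal $J$ of $B$ with $\pi(J)\neq0$. We write $b\xi$ for $\pi(b)\xi$.

\subsection{The local approximation}
To treat the two cases together, we say that $w\in B_+$ is a \emph{cost} of $y\in A$ if
\begin{itemize}
\item in case (P): $y=xb$ and $w\geq b^*\Phi(x^*x)b$ for some $x\in A$, $b\in B$;
\item in case (F): $y=vu\beta$ and $w\geq\beta^*\beta$ for some unitary $v\in A$ and $\beta\in B^n$.
\end{itemize}

\begin{lemma}\label{lem:cost}
Every element of $A$ has a cost. There is a constant $K$ such that the following hold whenever $w$ is a cost of $y$.
\begin{itemize}
\item[(1)] $y^*y\leq w$.
\item[(2)] $b^*wb$ is a cost of $vyb$ for every unitary $v\in A$ and every $b\in B$.
\item[(3)] For each contraction $a\in A$ there is $h\in B$ such that $w+th+\bar th^*+K|t|^2w$ is a cost of $y+tay$ for all $t\in\C$.
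\end{itemize}
\end{lemma}

\begin{proof}
Only (3) needs an argument. In case (P), take $h=b^*\Phi(x^*ax)b$ and $K=1$, and use $(1+ta)^*(1+ta)\leq1+ta+\bar ta^*+|t|^2$. In case (F), write $v^*avu=uT$ with $T\in M_n(B)$ and $\|T\|\leq c\sqrt n$. Then $y+tay=vu(1+tT)\beta$, so $h=\beta^*T\beta$ and $K=nc^2$ work.
\end{proof}

The seminorm in the next proof is obtained by taking a convex hull of Hilbertian balls. This is a familiar way to produce invariant smooth norms (cf.\ \cite[Section 2]{BFGM}).

\begin{lemma}\label{lem:local}
There are a number $r\geq1$ and a unital completely positive $B$-bimodule map $E:A\to\B(H)$ with the following property. For every $\delta>0$ there are a hereditary subalgebra $C$ of $J$ with $\pi(C)\neq0$, and elements $h_a\in B$ indexed by the contractions $a\in A$, such that
\begin{equation}\label{eq:local}
\|\pi(e)\big(rE(a)-\pi(h_a)\big)\pi(e)\|\leq\delta\qquad(e\in C_+,\ \|e\|\leq1).
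\end{equation}
In case {\rm(P)} we have $r\leq\pi(\Phi(1))$, and we can take
\begin{equation}\label{eq:ha}
h_a=\sum_is_i^{-1}b_i^*\Phi(x_i^*ax_i)b_i
\end{equation}
for a finite family $x_i\in A$, $b_i\in B$, $s_i>0$, independent of $a$, with $\sum_ix_ib_i=1$ and $\sum_is_i=1$.
\end{lemma}

\begin{proof}
For $\xi\in H$ and $x\in A$, put
$$N_\xi(x)=\inf\Big\{\sum_i\inpr{w_i\xi}{\xi}^{1/2};\ x=\sum_iy_i,\ w_i\text{ is a cost of }y_i\Big\},$$
where the sums are finite. By Lemma \ref{lem:cost}, (2), $N_\xi$ is a seminorm with
$$N_\xi(vx)=N_\xi(x),\qquad N_\xi(xb)\leq N_{b\xi}(x)$$
for unitary $v\in A$ and $b\in B$. The second relation is an equality when $b$ is unitary. Every element of norm less than $1$ is a convex combination of unitaries, so $N_\xi(ax)\leq\|a\|N_\xi(x)$ for all $a\in A$.

Fix a unit vector $\Omega\in H$, let $\varphi$ be its vector state on $B$, and put $r=N_\Omega(1)^2$. Lemma \ref{lem:cost}, (1), applied with a state of $A$ extending $\varphi$, gives $r\geq1$. By Kadison's transitivity theorem, every unit vector $\xi\in H$ is of the form $b\Omega$ with $b\in B$ unitary. For such $\xi$ and $b$ we have
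\begin{equation}\label{eq:cov}
N_\xi(x)=N_\Omega(b^*xb).
\end{equation}
In particular $N_\xi(1)^2=r$. In case (P), $\Phi(1)$ is a cost of $1$, and so $r\leq\pi(\Phi(1))$.

By the Hahn-Banach theorem, there is a linear functional $\psi$ on $A$ with $\psi(1)=1$ and $r^{1/2}|\psi(x)|\leq N_\Omega(x)$. As $N_\Omega(x)\leq r^{1/2}\|x\|$, it is a state. If $b\in B$ and $b\Omega=0$, then $N_\Omega(b^*b)\leq N_{b\Omega}(b^*)=0$. Thus $\psi$ vanishes on the left kernel of the pure state $\varphi$, and hence extends $\varphi$. Identify $H$ with the closure of $\pi_\psi(B)\Omega_\psi$, and let $E(x)$ be the compression of $\pi_\psi(x)$ to $H$. Then $E$ is a unital completely positive $B$-bimodule map, and \eqref{eq:cov} gives
\begin{equation}\label{eq:support}
r|\inpr{E(x)\xi}{\xi}|^2\leq N_\xi(x)^2\qquad(x\in A,\ \|\xi\|=1).
\end{equation}

Let $\varepsilon>0$. Choose a decomposition $1=\sum_iy_i$ with costs $w_i$ that almost attains $N_\Omega(1)$. Then choose $s_i>0$ with sum $1$, almost proportional to $\varphi(w_i)^{1/2}$. In this way we arrange that
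$$w=\sum_is_i^{-1}w_i\quad\text{satisfies}\quad\varphi(w)<r+\varepsilon.$$
For a contraction $a\in A$, let $h_i$ be given by Lemma \ref{lem:cost}, (3) for $y_i$, and put $h_a=\sum_is_i^{-1}h_i$. In case (P) this is \eqref{eq:ha}. We have $1+ta=\sum_i(y_i+tay_i)$. So \eqref{eq:support} and the Cauchy-Schwarz inequality give, for every unit vector $\xi$ and every $t\in\C$,
\begin{align*}
r+2r\operatorname{Re}\big(t\inpr{E(a)\xi}{\xi}\big)&\leq N_\xi(1+ta)^2\\
&\leq\inpr{w\xi}{\xi}+2\operatorname{Re}\big(t\inpr{h_a\xi}{\xi}\big)+K|t|^2\inpr{w\xi}{\xi}.
\end{align*}
Since $t$ is arbitrary, we obtain $\pi(w)\geq r$ and
\begin{equation}\label{eq:disc}
|\inpr{(rE(a)-\pi(h_a))\xi}{\xi}|^2\leq K\inpr{w\xi}{\xi}\inpr{(w-r)\xi}{\xi}.
\end{equation}

Put $f=(r+\varepsilon-w)_+$, and let $C$ be the closure of $fJf$. We have $\pi(f)\neq0$ because $\varphi(w)<r+\varepsilon$, and $\pi(J)$ acts irreducibly. Hence $\pi(C)\neq0$. On $\pi(C)H$ we have $\pi(w)\leq r+\varepsilon$. By \eqref{eq:disc}, the left-hand side of \eqref{eq:local} is at most $2(K(r+\varepsilon)\varepsilon)^{1/2}$. This is less than $\delta$ for small $\varepsilon$.
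\end{proof}

\subsection{From local to global}
The number of terms needed to generate $J$ from $C$ is not controlled as $\delta\to0$. Property $(\mathrm D_\lambda)$ gives an estimate which does not depend on this number.

\begin{proposition}\label{prop:global}
If $\pi(J)$ is simple, the map $E$ of Lemma \ref{lem:local} satisfies $E(JAJ)\subset\pi(J)$.
\end{proposition}

\begin{proof}
For hereditary subalgebras $L,R$ of $J$, put
$$\Delta(L,R)=\sup\{\dist(E(y),\pi(B));\ y\in LAR,\ \|y\|\leq1\}.$$
Taking adjoints shows $\Delta(L,R)=\Delta(R,L)$. Let $C$ be as in Lemma \ref{lem:local}, and let $\lambda$ be as in Lemma \ref{lem:D}. Letting $e$ in \eqref{eq:local} run through an approximate unit of $C$, we get $\Delta(C,C)\leq\delta$. We claim that
\begin{equation}\label{eq:step}
\Delta(L,J)\leq\lambda^{1/2}\Delta(L,C).
\end{equation}

It suffices to consider $y=\ell a$ with contractions $\ell\in L_+$ and $a\in AJ$. Let $g=\sum_{j=1}^md_j^*d_j$ run through the approximate unit in (S3). Since $\pi(J)$ is simple and $\pi(C)\neq0$, the net $\pi(g)$ is an approximate unit of $\pi(J)$. Hence $E(\ell ag)=E(\ell a)\pi(g)$ converges to $E(y)$ in norm.

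Fix $g$. As $\sum_jad_j^*d_ja^*\leq1$, there are $b_j\in B$ with $b_j\geq ad_j^*d_ja^*$ and $\|\sum_jb_j\|\leq\lambda$. For $\eta>0$, put
$$c_j=(\ell b_j\ell+\eta)^{1/2}\in L+\C1,\qquad y_j=c_j^{-1}\ell ad_j^*\in LAC.$$
Then $\|y_j\|\leq1$ and $\ell ag=\sum_jc_jy_jd_j$. Choose $k_j\in B$ with $\|E(y_j)-\pi(k_j)\|\leq\Delta(L,C)+\eta$. The operator
$$E(\ell ag)-\pi\Big(\sum_jc_jk_jd_j\Big)=\sum_j\pi(c_j)\big(E(y_j)-\pi(k_j)\big)\pi(d_j)$$
is the product of a row, a diagonal matrix, and a column. Its norm is therefore at most $(\lambda+m\eta)^{1/2}(\Delta(L,C)+\eta)$. Letting $\eta\to0$ and then passing to the limit in $g$, we get \eqref{eq:step}.

Two applications of \eqref{eq:step} give
$$\Delta(J,J)\leq\lambda^{1/2}\Delta(C,J)\leq\lambda\Delta(C,C)\leq\lambda\delta.$$
Since $\delta$ is arbitrary, $E(JAJ)\subset\pi(B)$. The bimodule property then yields $E(JAJ)\subset\pi(J)$.
\end{proof}

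\section{The case of a dominating map}
In this section the algebras need not be unital.

\subsection{Ideals of the subalgebra}
If $A$ is simple, we first have to determine the structure of $B$. We show that an ideal which is not a direct summand would allow us to improve the best constant in the Pimsner-Popa inequality. The argument is close in spirit to Ditor's lower bounds for averaging operators \cite{D}.

\begin{lemma}\label{lem:ideal}
If $A$ is simple and {\rm(P)} holds, then $B$ is semisimple.
\end{lemma}

\begin{proof}
If $A$ is elementary, then $B$ is a $c_0$-direct sum of elementary algebras, and the sum is finite by Lemma \ref{lem:length}, (3). So assume that $A$ is not elementary. By the same lemma, it suffices to show that every ideal $I$ of $B$ is a direct summand. Suppose that $I+I^\perp\neq B$, where $I^\perp$ is the annihilator of $I$. Choose a pure state $\varphi$ of $B$ vanishing on $I+I^\perp$.

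Let $z\in Z(B^{**})$ be the support of $I$. Let $\cK\subset A^*$ be the weak$*$ closure of the cone of positive functionals that vanish at $1-z$. The map $b\mapsto bz$ is faithful on $B/I^\perp$, so $\varphi$ is a weak$*$ limit of positive contractive functionals on $B$ supported by $z$. Extending these to $A$ and taking a cluster point, we get a state $\omega\in\cK$ which extends $\varphi$. In particular $\omega(z)=0$.

By Lemma \ref{lem:length}, (2), $H_\omega$ has an irreducible summand $H$. Let $\zeta\neq0$ be the component of $\Omega_\omega$ in $H$. Then $z\zeta=0$. We regard $\B(H)$ as a direct summand of $A^{**}$.

Let $\mu$ be the largest number such that $z(\Phi(x)-\mu x)z\geq0$ for all $x\in A_+$. Then $1\leq\mu\leq\|\Phi\|$. Put $\Psi=\Phi-\mu\Id$, and extend $\Phi$ and $\Psi$ normally to $A^{**}$. The functional $\omega'\circ\Psi$ is positive for every $\omega'\in\cK$. In particular, $f=\omega\circ\Psi$ is positive.

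Let $\eta=e\xi$ with $e\in I$ and $\xi\in H$. By Lemma \ref{lem:length}, (2), $\eta=ea\Omega_\omega$ for some $a\in A$. As $(1-z)ea=0$, the cone $\cK$ is invariant under $\omega'\mapsto\omega'((ea+t)^*\cdot(ea+t))$ for every $t\in\C$. Therefore
$$\inpr{\Psi(y)(\eta+t\Omega_\omega)}{\eta+t\Omega_\omega}\geq0\qquad(y\in A^{**}_+,\ t\in\C).$$
Since $\Phi(y)$ commutes with $z$, we have $\inpr{\Phi(y)\Omega_\omega}{\eta}=0$. It follows that
\begin{equation}\label{eq:gain}
\mu^2|\inpr{y\zeta}{\eta}|^2\leq\inpr{\Psi(y)\eta}{\eta}f(y)\qquad(y\in A^{**}_+).
\end{equation}

Let $\varepsilon>0$. By the maximality of $\mu$, there are $x\in A_+$ and $e\in I_+$ such that $e(\Psi(x)-\varepsilon x)e$ is not positive. The algebra $A$ acts faithfully on $H$ and contains no non-zero compact operator, so this element has negative essential spectrum. Thus there are $\gamma>0$ and an orthonormal sequence $\{\xi_n\}$ in $H$ such that $\eta_n=e\xi_n$ satisfies
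$$0\leq\inpr{\Psi(x)\eta_n}{\eta_n}\leq\varepsilon\inpr{x\eta_n}{\eta_n}-\gamma.$$
In particular $\inpr{x\eta_n}{\eta_n}\geq\gamma/\varepsilon$. Rescale $\eta_n$ so that $\inpr{x\eta_n}{\eta_n}=1$. The sequence remains bounded and weakly null. The positive functionals $g_n=\inpr{\Psi(\cdot)\eta_n}{\eta_n}$ are uniformly bounded, and $g_n(x)\leq\varepsilon$.

For $\theta\in H$, write $[\theta]=\inpr{\cdot}{\theta}\theta\in\B(H)\subset A^{**}$. The vectors $\theta_n=x\eta_n$ tend weakly to $0$ and satisfy $\inpr{\theta_n}{\eta_n}=1$. The Cauchy-Schwarz inequality gives $[\theta_n]\leq x$. For $s>0$, put $y_n=[\theta_n+s\zeta]$. Using $\inpr{\zeta}{\eta_n}=0$ and the normality of $f$ on $\B(H)$, we get
$$\inpr{y_n\zeta}{\eta_n}\to s\|\zeta\|^2,\qquad f(y_n)\to s^2f([\zeta]),\qquad g_n(y_n)\leq2\varepsilon+2s^2M,$$
where $M=\sup_ng_n([\zeta])$. Now \eqref{eq:gain} yields
$$\mu^2\|\zeta\|^4\leq(2\varepsilon+2s^2M)f([\zeta]).$$
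Letting $s\to0$ and then $\varepsilon\to0$, we obtain $\zeta=0$, a contradiction.
\end{proof}

\subsection{Existence of Watatani indices}
\begin{theorem}\label{thm:P}
Let $A\supset B$ be an inclusion of $C^*$-algebras, one of which is a finite direct sum of simple $C^*$-algebras. Assume that a linear map $\Phi:A\to B$ satisfies $\Phi(x)\geq x$ for all $x\in A_+$. Then the following hold.
\begin{itemize}
\item[(1)] There is a conditional expectation $E$ from $A$ onto $B$ of finite Watatani index. If $A$ is unital, $E$ has a quasi-basis.
\item[(2)] If $B$ has no elementary direct summand, or if $\Phi-\Id$ is completely positive, then $E$ can be chosen with $\Ic E\leq\|\Phi\|$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $A$ is semisimple, and let $q\in M(A)$ be the unit of a simple summand. Then $x\mapsto\Phi(x)q$ is a dominating map for $Aq\supset Bq$. By Lemma \ref{lem:ideal} and (S1), $B$ is semisimple. So in either case $B=\bigoplus_{j=1}^kB_j$ with $B_j$ simple. Let $z_j\in M(B)$ be the unit of $M(B_j)$, and put $A_j=z_jAz_j$.

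The map $\Phi_j=z_j\Phi(\cdot)$ is dominating for $A_j\supset B_j$. If $B_j$ is not unital, we adjoin $z_j$ to both algebras and set $\Phi_j(z_j)=\|\Phi\|z_j$. The extension is still dominating, because $\Phi_j^{**}(z_j)\leq\|\Phi\|z_j$. We apply Section 3 with $J=B_j$ and any irreducible representation which does not annihilate $B_j$. As $A_j=B_jA_jB_j$, Proposition \ref{prop:global} gives a conditional expectation $E_j$ from $A_j$ onto $B_j$. Let $r_j\leq\|\Phi\|$ be the corresponding number in Lemma \ref{lem:local}. We define a conditional expectation from $A$ onto $B$ by
$$E(x)=\sum_jE_j(z_jxz_j).$$

Let $0<\delta<1/k$. We claim that there are a dominating map $\Theta:A\to B$ and non-zero hereditary subalgebras $C_j\subset B_j$ such that
\begin{equation}\label{eq:theta}
\|e(\Theta(x)-r_jE_j(x))e\|\leq\delta\|x\|\qquad(x\in A_j,\ e\in(C_j)_+,\ \|e\|\leq1).
\end{equation}
We start with $\Theta=\Phi$ and modify it once for each $j$. Let $C_j$ and $x_i,b_i,s_i$ be given by Lemma \ref{lem:local} for the $j$-th corner. Put $\hat x_i=x_i+s_i(1-z_j)$ and $\hat b_i=b_i+(1-z_j)$, and replace $\Theta$ by
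$$x\mapsto\sum_is_i^{-1}\hat b_i^*\Theta(\hat x_i^*x\hat x_i)\hat b_i.$$
The elements $Y_i=\hat x_i\hat b_i$ have sum $1$, so $\sum_is_i^{-1}Y_i^*xY_i\geq x$ for $x\geq0$. Hence the new map is dominating. For $l\neq j$, the restriction of $z_l\Theta$ to $A_l$ is unchanged. The restriction of $z_j\Theta$ to $A_j$ changes from $\Phi_j$ to the map \eqref{eq:ha}. This proves the claim.

(1). For $x\in(C_jAC_j)_+$, the inequality $x\leq\Theta(x)$ and \eqref{eq:theta} give $(1-\delta)\|x\|\leq r_j\|E_j(x)\|$. By Lemma \ref{lem:morita}, $\Ip E_j<\infty$. Since $x\leq k\sum_jz_jxz_j$ for $x\in A_+$, we get $\Ip E<\infty$. Lemma \ref{lem:ss} now proves (1).

(2). Assume first that no $B_j$ is elementary. We shrink the $C_j$, keeping them non-zero and hereditary, so that for all $j\neq l$,
\begin{equation}\label{eq:cross}
\|e\Theta(x)e\|\leq\delta\quad\text{for positive contractions }e\in C_j,\ x\in C_lAC_l.
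\end{equation}
Shrinking preserves \eqref{eq:theta} and \eqref{eq:cross}, so we can treat one pair $(j,l)$ at a time. The algebra $C_l$ is infinite dimensional. Hence it contains arbitrarily many mutually orthogonal positive contractions, each acting as a unit on some non-zero hereditary subalgebra. Let $\varphi$ be a state of $B$ whose restriction to $C_j$ has norm $1$. One of these contractions, say $f$, satisfies $\varphi(\Theta(f))<\delta$. Replace $C_l$ by a non-zero hereditary subalgebra on which $f$ acts as a unit. Then $x\leq f$ for every $x$ in \eqref{eq:cross}.

By the choice of $\varphi$ and $f$, there is $e_0\in(C_j)_+$ such that $b=e_0(\delta-\Theta(f))e_0$ has non-zero positive part $b_+$. The element $y=e_0b_+$ is non-zero and satisfies $y^*(\delta-\Theta(f))y\geq0$. Replace $C_j$ by the closure of $yBy^*$. Then $e\Theta(f)e\leq\delta e^2$ for $e\in(C_j)_+$, and \eqref{eq:cross} follows.

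Put $C=\bigoplus_jC_j$ and $r=\max_jr_j$, and let $x\in(CAC)_+$ have norm $1$. Each $v=\sum_j\pm z_j$ commutes with $B$, so $x\leq\Theta(vxv)$. Averaging over the signs gives $x\leq\sum_l\Theta(z_lxz_l)$. For a positive contraction $e=\sum_je_j\in C$, \eqref{eq:theta} and \eqref{eq:cross} therefore give
$$\|exe\|\leq\max_j\Big\|\sum_le_j\Theta(z_lxz_l)e_j\Big\|\leq r\|E(x)\|+k\delta.$$
Hence $1-k\delta\leq r\|E(x)\|$. The algebra $C$ is full in $B$ and has no non-zero finite dimensional representation. By Lemma \ref{lem:morita}, $\Ic E\leq r/(1-k\delta)$. Neither $E$ nor $r$ depends on $\delta$, so
\begin{equation}\label{eq:sharp}
\Ic E\leq\max_jr_j\leq\|\Phi\|.
\end{equation}

Finally, assume that $\Phi-\Id$ is completely positive. Let $Q$ be an infinite dimensional UHF algebra with trace $\tau$. The case just treated, applied to $\Phi\otimes\Id$, gives a conditional expectation $E'$ from $A\otimes Q$ onto $B\otimes Q$ with $\Ic E'\leq\|\Phi\|$. Then $E(x)=(\Id\otimes\tau)(E'(x\otimes1))$ is a conditional expectation onto $B$ with $\Ic E\leq\|\Phi\|$. Its Watatani index is finite by Lemma \ref{lem:ss}.
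\end{proof}

\begin{remark}
The estimate in (2) is optimal, because $(\Ip E)E$ is a dominating map of norm $\Ip E\leq\Ic E$. Some assumption is needed in (2). For $M_n(\C)\supset\C$, the non-normalized trace is a dominating map of norm $n$, while $\Ic E\geq n^2$ for every $E$. If $A$ has no elementary summand, then neither does $B$, by Lemma \ref{lem:length}, (2).
\end{remark}

\subsection{The minimal index}
For a unital inclusion of simple $C^*$-algebras, let $[A:B]_0$ be the least Watatani index of a conditional expectation from $A$ onto $B$ \cite[Theorem 2.12.3]{W}. We put $[A:B]_0=\infty$ if there is none of finite index. In \cite[Section 3]{AGS}, the numbers $\operatorname{Ind}(A:B)$ and $\operatorname{Ind}_{\mathrm{CP}}(A:B)$ are defined as follows. They are the infima of $\|\Phi(1)\|$ over the completely positive maps $\Phi:A\to B$ with $\Phi(1)\in\C1$ for which $\Phi-\Id$ is positive, respectively completely positive.

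\begin{corollary}\label{cor:min}
Let $A\supset B$ be a unital inclusion of infinite dimensional simple $C^*$-algebras. Then every dominating map satisfies $\Phi(1)\geq[A:B]_0$. Consequently
$$\operatorname{Ind}(A:B)=\operatorname{Ind}_{\mathrm{CP}}(A:B)=[A:B]_0.$$
\end{corollary}

\begin{proof}
In the proof of Theorem \ref{thm:P} we have $k=1$, and $r_1\leq\Phi(1)$ by Lemma \ref{lem:local}. Theorem \ref{thm:known}, (3) and \eqref{eq:sharp} give $[A:B]_0\leq\Iw E=\Ic E\leq r_1$. For the reverse inequalities, take $\Phi=[A:B]_0E_0$, where $E_0$ is the minimal expectation.
\end{proof}

\begin{remark}
Let $M\supset N$ be $\mathrm{II}_1$ factors, which are simple as $C^*$-algebras. If some expectation has a quasi-basis, then $M$ is finitely generated over $N$, so $[M:N]<\infty$. Expansion in a Pimsner-Popa basis then shows that every expectation onto $N$ is normal. Thus $\operatorname{Ind}_{\mathrm{CP}}(M:N)$ is the usual minimal index \cite{Hi}. It is finite if and only if the Jones index is finite, and in that case the two agree if and only if the subfactor is extremal \cite{Po}. This settles the point left open in the remark at the end of \cite[Section 3]{AGS}.
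\end{remark}

\section{The finitely generated case}
Under (F), the expectation of Section 3 need not be faithful. We show that its support belongs to $A$, which allows us to proceed by induction.

\begin{lemma}\label{lem:support}
Assume that $A$ is simple and {\rm(F)} holds. Then there is a non-zero projection $p\in A\cap B'$ such that $Bp$ is simple and there is a conditional expectation from $pAp$ onto $Bp$ with a quasi-basis.
\end{lemma}

\begin{proof}
Let $I$ be a maximal ideal of $B$, and let $\pi$ be an irreducible representation with kernel $I$. Proposition \ref{prop:global} with $J=B$ gives a unital completely positive $B$-bimodule map $E:A\to\pi(B)$. For $x\in A$, let $\dE(x)\in B$ denote any lift of $E(x)$. The set $L=\{x\in A;\ E(x^*x)=0\}$ is a proper closed left ideal of $A$. It satisfies $LB\subset L$, $I\subset L$, and $E(L)=0$.

We first find a finite basis modulo $L$. Let $\Omega\in H$ be a unit vector, and put $\psi=\inpr{E(\cdot)\Omega}{\Omega}$ and $G=[E(u_i^*u_j)]\in M_n(\pi(B))$. The formula
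$$U\pi(\beta)\Omega=\pi_\psi(u\beta)\Omega_\psi\qquad(\beta\in B^n)$$
defines an operator $U:H^n\to H_\psi$ with $U^*U=G$. It is onto by (F) and Lemma \ref{lem:length}, (2). Hence $0$ is not an accumulation point of the spectrum of $G$. Choose a self-adjoint $S\in M_n(B)$ such that $\pi(S)$ is the inverse of $G^{1/2}$ on the range of $G$ and vanishes on its kernel. Put $(v_1,\dots,v_n)=uS$. If $x=u\beta$, then $\sum_kv_k\dE(v_k^*x)=u\beta'$ with $\pi(\beta')=\pi(S)^2G\pi(\beta)$. Thus $G\pi(\beta-\beta')=0$, which means that
\begin{equation}\label{eq:basisL}
x-\sum_kv_k\dE(v_k^*x)\in L\qquad(x\in A).
\end{equation}

Let $\{1-p_\alpha\}$ be an increasing approximate unit of $L\cap L^*$. Then $p_\alpha$ decreases to a non-zero projection $p\in A^{**}$, and $L=\{x\in A;\ xp=0\}$. From $LB\subset L$ we get $(1-p)Bp=0$, so $p$ commutes with $B$. As $Ip=0$, the element $\dE(x)p$ does not depend on the lift. Now \eqref{eq:basisL} reads
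\begin{equation}\label{eq:basisp}
xp=\sum_kv_kp\,\dE(v_k^*x).
\end{equation}
Put $\gamma=\sum_kv_kpv_k^*$. For $a\in A$, two applications of \eqref{eq:basisp} give
$$a\gamma=\sum_{k,l}v_lp\,\dE(v_l^*av_k)v_k^*=\sum_lv_l(a^*v_lp)^*=\gamma a.$$
So $\gamma$ is central in $A^{**}$. It is the limit of the decreasing net $\sum_kv_kp_\alpha v_k^*$ in $A$. Applying Lemma \ref{lem:scalar} after subtracting this net from a large scalar, we see that $\gamma$ is a scalar.

For $x=1$, \eqref{eq:basisp} gives $\sum_kv_kp\dE(v_k)^*=p$, and applying $E$ to \eqref{eq:basisL} gives $\sum_kE(v_k)E(v_k)^*=1$. Hence the elements $y_k=v_k-\dE(v_k)\in A$ satisfy
$$p+\sum_ky_kpy_k^*=p+(\gamma-p-p+p)=\gamma.$$
The net $p_\alpha+\sum_ky_kp_\alpha y_k^*$ in $A$ thus decreases to the scalar $\gamma$, and it converges in norm by Lemma \ref{lem:scalar}. Since
$$0\leq p_\alpha-p\leq p_\alpha+\sum_ky_kp_\alpha y_k^*-\gamma,$$
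we conclude that $p\in A$.

Now $1-p\in L$, so $E(x)=E(pxp)$ for all $x\in A$. By the maximality of $I$, the algebra $Bp\cong B/I$ is simple. The map $x\mapsto\dE(x)p$ is a conditional expectation from $pAp$ onto $Bp$, and \eqref{eq:basisp} shows that $\{pv_kp\}$ is a quasi-basis for it.
\end{proof}

\begin{theorem}\label{thm:F}
Let $A\supset B$ be a unital inclusion of $C^*$-algebras, one of which is a finite direct sum of simple $C^*$-algebras. Then the following are equivalent.
\begin{itemize}
\item[(1)] There is a conditional expectation from $A$ onto $B$ with a quasi-basis.
\item[(2)] There is a linear map $\Phi:A\to B$ with $\Phi(x)\geq x$ for all $x\in A_+$.
\item[(3)] $A$ is finitely generated as a right $B$-module.
\end{itemize}
\end{theorem}

\begin{proof}
(1) implies (2) and (3), and (2) implies (1) by Theorem \ref{thm:P}. We assume (3) and prove (2). Note that (F) passes to $qAq\supset Bq$ for every projection $q\in A\cap B'$, and also to quotients of $A$.

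Suppose first that $A$ is semisimple. In each simple summand, we apply Lemma \ref{lem:support}, pass to the corner cut out by the complement of $p$, and repeat. The process stops by Lemma \ref{lem:length}, (3). We obtain projections $p_1,\dots,p_m\in A\cap B'$ with sum $1$ such that each $Bp_j$ is simple, together with conditional expectations $F_j:p_jAp_j\to Bp_j$ with quasi-bases. By (S1), $B$ is semisimple. So the quotient map $B\to Bp_j$ has a $*$-homomorphic section $\sigma_j$. For positive $y\in Bp_j$ we have $\sigma_j(y)\geq\sigma_j(y)p_j=y$. Therefore
$$\Phi(x)=m\sum_j(\Ip F_j)\,\sigma_j(F_j(p_jxp_j))\geq m\sum_jp_jxp_j\geq x\qquad(x\in A_+).$$
This proves (2), and hence (1), when $A$ is semisimple.

It remains to show that $A$ is semisimple whenever $B$ is. By (S2), we may assume that $B$ is simple. Let $J$ be a maximal ideal of $A$, and suppose that $J\neq0$. By the case already proved, $A/J\supset B$ has an expectation with a quasi-basis. So $A/J$ is a projective right $B$-module. Hence $J$ is a direct summand of the right $B$-module $A$, and it is generated by finitely many elements $y_i\in J$.

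Take a positive contraction $e\in J$ for which all the norms $\|(1-e)y_i\|$ are sufficiently small. By the open mapping theorem, $\|(1-e)y\|\leq\|y\|/2$ for all $y\in J$. Thus $e$ is invertible in $M(J)$, and $J$ is unital. So $A$ is the direct sum of $J$ and a simple algebra, and we can repeat the argument for $J\supset B1_J$. The process stops by Lemma \ref{lem:length}, (3).
\end{proof}

\begin{remark}
It is enough in (3) that $A$ be countably generated in the algebraic sense. By Baire's theorem, some finitely generated submodule is then non-meager, and it equals $A$ by the open mapping theorem.
\end{remark}

Finite generation is stable under perturbations, and this gives the following. It should be compared with \cite{IW}, where nearby subalgebras are studied when they already have expectations.

\begin{corollary}
Let $A$ be a simple unital $C^*$-algebra, and let $E$ be a conditional expectation from $A$ onto $B$ with a quasi-basis $\{v_k\}$. Let $D$ be a $C^*$-subalgebra of $A$ containing $1$. Assume that every $b\in B$ lies within distance $\gamma\|b\|$ of an element of $D$, where $\gamma\sum_k\|v_k\|^2<1$. Then there is a conditional expectation from $A$ onto $D$ with a quasi-basis.
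\end{corollary}

\begin{proof}
Approximating the coefficients in $x=\sum_kv_kE(v_k^*x)$, we find $d_k\in D$ with
$$\|d_k\|\leq(1+\gamma)\|v_k\|\|x\|,\qquad\Big\|x-\sum_kv_kd_k\Big\|\leq\gamma\sum_k\|v_k\|^2\|x\|.$$
Iterating and summing the resulting series, we see that $\{v_k\}$ generates $A$ as a right $D$-module. Now apply Theorem \ref{thm:F}.
\end{proof}

\section{Examples}
The first example shows that, among unital $C^*$-algebras $B$, the semisimple ones are exactly those for which (F) always implies the existence of an expectation of finite index.

\begin{example}
Let $B$ be unital and not semisimple. Then $B$ has an ideal $I$ which is not a direct summand. Otherwise we could split off infinitely many mutually orthogonal non-zero ideals, and their closed sum would be a non-unital direct summand. Embed $B$ into $A=B\oplus B/I$ by $b\mapsto(b,b+I)$. The module $A$ is generated by $(1,0)$ and $(0,1)$.

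Suppose that $E$ is a conditional expectation onto $B$ with $\Ip E<\infty$, and put $h=E(0,1)$. Then $hI=0$, and the Pimsner-Popa inequality shows that $h$ is invertible modulo $I$. Hence $B=I+I^\perp$, a contradiction.

If the quotient map has a positive linear section $\sigma$, as it does for $B=C[0,1]$ and $I=C_0(0,1]$, then $\Phi(b,y)=b+\sigma(y)$ is a dominating map. So Theorem \ref{thm:P} also fails without an assumption on the ideals.
\end{example}

The second example shows that neither theorem can be obtained by passing to the second dual. It uses the algebras of Denjoy homeomorphisms \cite{PSS}.

\begin{example}
Let $\theta$ be irrational, and let $O$ be an orbit of the rotation by $\theta$ on $\T=\R/\Z$. Let $Y$ be the Cantor set obtained by splitting each point of $O$ into a left and a right point, and let $q:Y\to\T$ be the quotient map. The rotation lifts to a minimal homeomorphism of $Y$. Thus
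$$A=C(Y)\rtimes\Z\ \supset\ B=C(\T)\rtimes\Z$$
is a unital inclusion of simple $C^*$-algebras.

The left and right points define equivariant Borel sections $s_\pm:\T\to Y$, whose ranges cover $Y$. The maps $f\mapsto f\circ s_\pm$ extend to $*$-homomorphisms $\rho_\pm:A\to B^{**}$ which are the identity on $B$. The characteristic function of $s_+(\T)$ is a central projection $z\in A^{**}$. Checking on generators, we get $x=\rho_+(x)z+\rho_-(x)(1-z)$ for all $x\in A$. Hence $\Phi=\rho_++\rho_-$ is a $B$-bimodule map from $A$ to $B^{**}$ such that $\Phi-\Id$ is completely positive.

Nevertheless, there is no conditional expectation $E$ from $A$ onto $B$ at all. Since $C(\T)$ is maximal abelian in $B$, such an $E$ would map $C(Y)$ into $C(\T)$. For $t\notin O$, evaluation at $t$ has a unique state extension to $C(Y)$, so $E(f)(t)=f(q^{-1}(t))$. If $f$ is the characteristic function of a non-trivial clopen set, then $E(f)$ would be a non-constant continuous $\{0,1\}$-valued function on $\T$. This is impossible.
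\end{example}

\begin{remark}
The construction in Section 3 uses the $B$-central vector $1\in A$. We do not know whether Theorem \ref{thm:F} extends to bimodules without such a vector, that is, whether every Banach bimodule over a simple unital $C^*$-algebra which is finitely generated on both sides is isomorphic to a Hilbert bimodule of finite index in the sense of \cite{KPW}.
\end{remark}

\end{document}
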